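\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KL}{\mathrm{KL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The Dirichlet--Horseshoe Estimator: Oracle Risk in Sparse Regression under Every Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gaussian linear model with $p$ coefficients, of which at most $k$ are nonzero. Our benchmark is an oracle that knows the values of all coefficients but not their positions. We show that the ordinary posterior mean under a single prior, which depends only on $p$, matches this oracle. For every design with normalized columns, its prediction risk, averaged over the positions, exceeds the oracle's by $o(k)$, where the oracle's noise variance is larger by a factor $1+o(1)$. We require only that the coefficients are bounded by $k$ divided by a power of $\log p$. There is no eigenvalue condition and no condition on the sample size. For exchangeable designs, which include the normal means problem, the bound holds at every fixed vector and gives adaptive minimaxity with the exact constant. For Gaussian designs we prove the corresponding result for estimating the coefficients, from the sparse to the proportional regime. The main tool is an inequality that turns closeness of two marginal likelihoods into closeness of the risks of the two posterior means.
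\end{abstract}

\section{Introduction}

Suppose that we observe an $n\times p$ matrix $X$ and the vector
\[
Y=X\beta_0+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,I_n),
\]
where $\beta_0\in\R^p$ has at most $k$ nonzero coordinates. The case $X=I_n$ is the sparse normal means problem. For that problem \citet{vdPas2014} proved that the horseshoe prior of \citet{Carvalho2010}, tuned with knowledge of $k$, gives a posterior mean whose risk is within a constant factor of the minimax risk, and a posterior that contracts at the minimax rate. Later work addressed adaptation to $k$ \citep{vdPas2017} and the exact constant \citep{Ghosh2017,Song2020}. In regression, optimal or nearly optimal rates are known for spike and slab priors \citep{Castillo2015,Gao2020} and for continuous shrinkage priors \citep{SongLiang2023}. The exact minimax constant is attained by SLOPE for Gaussian designs with $k\log p=o(n)$ \citep{Su2016}.

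These results concern the worst case, and leave open how well a method does at the vector that actually generated the data. The difference can be large. \citet{vdPas2014} already drew attention to simulations of \citet{Koenker2014} in which a procedure that estimates the distribution of the means had a much smaller error than the horseshoe. The appropriate benchmark at a given $\beta_0$ goes back to \citet{Robbins1951}. It is the risk of an oracle who is told the values of the coordinates, but not their order. No method that treats the coordinates symmetrically can do better. Robbins suggested that a Bayes rule with a diffuse prior on the distribution of the coordinates should approach the oracle, while also being admissible.

For independent observations, one for each parameter, this programme is well advanced. See \citet{Gilliland1976}, \citet{Datta1991} and \citet{Ignatiadis2026} for Bayes rules on bounded parameter sets, and \citet{Jiang2009} for nonparametric maximum likelihood. Regression is harder, because the oracle is no longer a coordinatewise rule and its risk can jump as the noise level varies. \citet{Weinstein2019} formulated the oracle for regression and proposed a hierarchical prior intended to imitate it. Empirical Bayes methods with the same aim have been analysed under mean-field conditions, under conditions that make the coefficient distribution estimable, or for parametric priors \citep{Mukherjee2023,Fan2023,Fan2025,Lee2026}. We know of no earlier result showing that an estimator, Bayesian or not, attains the oracle risk for general designs.

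In this paper we prove that an ordinary posterior mean does so. The prior gives the nonzero coefficients a Dirichlet process centred at the horseshoe. In prediction loss it matches the oracle for every design, up to a remainder $o(k)$ and a vanishing change in the oracle's noise level. The proof never estimates the distribution of the coefficients, which for a general design need not be identifiable, and never evaluates the oracle risk, which is in general unknown. Instead we bound the Kullback--Leibler divergence between the marginal law of the data under the oracle's prior and under ours. A general inequality, Theorem~\ref{thm:general}, converts this into a bound on the risk with leading constant one.

Section~\ref{sec:prior} defines the prior and the oracle. Section~\ref{sec:main} contains the main theorem, its consequences for minimaxity and for normal means, and bounds on the posterior spread. Section~\ref{sec:gauss} treats estimation of the coefficients under Gaussian designs, and Section~\ref{sec:remarks} discusses the limits of the results. All proofs are in the appendix.

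\subsection{Notation}
The Euclidean norm is $\|\cdot\|$, the Frobenius norm is $\|\cdot\|_F$, and $\|u\|_\Sigma^2=u^T\Sigma u$. The columns of $X$ are $X_1,\dots,X_p$, and $\phi$ is the standard normal density on $\R^n$. Constants $c,C,C_0,\dots$ are positive and universal unless stated otherwise, and $A\lesssim B$ means $A\le CB$. Throughout, $1\le k\le p$, $1\le M\le p$, and
\[
L=\log(ep),\qquad K=\frac{k}{L^5}+ML^4 .
\]
The set of vectors in $[-M,M]^p$ with at most $k$ nonzero coordinates is denoted by $\ell_0[k,M]$.

\section{The prior and the oracle}\label{sec:prior}

Let $H$ be the horseshoe distribution with global scale one, conditioned on $[-p,p]$. Besides its support, we use only that its density satisfies
\begin{equation}\label{eq:h}
h(x)\ge \frac{c}{1+x^2},\qquad |x|\le p,
\end{equation}
which follows from Theorem~1 of \citet{Carvalho2010}. The \emph{Dirichlet--horseshoe prior} $\Pi$ on $\R^p$ is defined in three steps.
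\begin{enumerate}
\item Draw $s\in\{0,\dots,p\}$ with probability $\pi(s)\propto e^{-s/L^5}$, and a uniformly distributed set $S\subset\{1,\dots,p\}$ of size $s$.
\item Draw $F$ from the Dirichlet process with base measure $H$ and concentration one.
\item Draw $\beta_j$, $j\in S$, independently from $F$, and put $\beta_j=0$ for $j\notin S$.
\end{enumerate}
The first step is a prior on the dimension of the kind studied by \citet{Castillo2012}, with a slow exponential decay. A point mass has been combined with a Dirichlet process before, for instance by \citet{Dunson2008}. The prior does not involve $X$, $n$, $k$ or $M$. We write $\hat\beta=\E_\Pi[\beta\mid X,Y]$ for the posterior mean. For fixed $X$, the estimator $X\hat\beta$ is a unique Bayes rule and hence admissible.

The design may be deterministic, or random and independent of $\varepsilon$. Our only standing assumption is the normalization
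\begin{equation}\label{eq:norm}
\E\|X_j\|^2\le1,\qquad j=1,\dots,p .
\end{equation}
Let $\beta^*$ be a uniformly random permutation of $\beta_0$, independent of $(X,\varepsilon)$. With $Y=X\beta^*+\varepsilon$, the risk and the expected posterior variance are
\[
R(\beta_0)=\E\|X(\hat\beta-\beta^*)\|^2,\qquad
V(\beta_0)=\E\,\E_\Pi\big[\|X(\beta-\hat\beta)\|^2\mid X,Y\big].
\]
The \emph{oracle risk} at noise variance $\sigma^2$ is
\[
R^*(\beta_0;\sigma^2)=\inf_T\ \E\big\|X\big(T(X,X\beta^*+\sigma\varepsilon)-\beta^*\big)\big\|^2 .
\]
The infimum is over all measurable $T$, which may depend on $\beta_0$. It is attained by the posterior mean under the law of $\beta^*$.

We call the design \emph{exchangeable} if the law of $X^TX$ is unchanged when its rows and columns are permuted in the same way. Examples are $X=I_n$ and any design with independent, identically distributed columns. For such designs the risk of $\hat\beta$ is the same at all permutations of $\beta_0$, so $R(\beta_0)$ is the usual frequentist risk at the fixed vector $\beta_0$. The same holds for the Lasso, SLOPE, and the posterior means of horseshoe and spike and slab priors. Thus $R^*(\beta_0;\sigma^2)$ is a lower bound for the risk of each of them at $\beta_0$, however they are tuned.

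\section{Prediction risk and posterior spread}\label{sec:main}

Theorem~\ref{thm:main} is our main result. Corollaries~\ref{cor:minimax} and~\ref{cor:means} specialize it, Theorem~\ref{thm:spread} concerns the full posterior, and Theorem~\ref{thm:general} is the inequality behind all of them.

\begin{thm}\label{thm:main}
For all $n$ and $p$, every design satisfying \eqref{eq:norm} and every $\beta_0\in\ell_0[k,M]$,
\begin{equation}\label{eq:main}
R(\beta_0)\le R^*\big(\beta_0;1+L^{-2}\big)+C\Big(\frac kL+ML^8\Big).
\end{equation}
\end{thm}

If $p\to\infty$ and $ML^8=o(k)$, the remainder is $o(k)$. Estimating $k$ unrestricted coefficients with known positions and linearly independent columns already costs $k$, and the minimax risk for $X=I_n$ is of order $k\log(en/k)$. The columns may be arbitrarily correlated, $p$ may be far larger than $n$, and $k=p$ is allowed.

The theorem has an empirical Bayes reading. Let the coordinates of $\beta_0$ be independent draws from an unknown distribution with bounded support. An oracle who knows their values does at least as well as one who knows only this distribution. Averaging \eqref{eq:main} shows that, for every design, $\hat\beta$ comes within $O(p/L)$ of the Bayes risk at noise variance $1+L^{-2}$.

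A remainder of order $M$ cannot be avoided by any estimator. Take $X=I_n$, a large constant $A$, $k=\lfloor n/(A+1)\rfloor$, and nonzero values $jA+U_j$ for $j\le k$, with $U_j$ independent and uniform on $[0,1]$. Then $M\le n$. Averaged over the $U_j$, every estimator has risk at least $ck$, even if the positions are revealed. The oracle can round each observation to the nearest known value. With noise $\xi\sim\mathcal N(0,\sigma^2)$, $\sigma^2\le2$, this has risk at most $4n\E\xi^2 1\{|\xi|\ge (A-1)/2\}$, which is less than $ck/2$ for large $A$. So the range of $M$ for which the remainder is $o(k)$ is optimal up to logarithmic factors.

The change in the noise level has no first order effect in minimax problems. Let $\mathcal M(\Theta)$ be the minimax prediction risk over $\Theta$ at unit noise variance.

\begin{cor}\label{cor:minimax}
Suppose that the design is exchangeable and satisfies \eqref{eq:norm}. Let $\Theta\subset\ell_0[k,M]$ be closed under permutations and under multiplication by numbers in $[0,1]$. Then
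\[
\sup_{\beta_0\in\Theta}\E_{\beta_0}\|X(\hat\beta-\beta_0)\|^2\le(1+L^{-2})\,\mathcal M(\Theta)+C\Big(\frac kL+ML^8\Big).
\]
\end{cor}

Thus one posterior mean is asymptotically minimax, with the exact constant, over all such classes with $ML^8=o(k)$ and $\mathcal M(\Theta)\gtrsim k$. It is not necessary to know the value of $\mathcal M(\Theta)$. For $X=I_n$ and $k=o(n)$ the bound is at most $(2+o(1))k\log(n/k)$, by \citet{Donoho1992}. The corollary applies equally when $k$ is proportional to $p$, or when $k\log p$ is larger than $n$.

For normal means the classical benchmark is the best coordinatewise rule,
\[
R_{\rm sep}(\beta_0;\sigma^2)=\inf_f\sum_{i=1}^n\E\big(f(\beta_{0,i}+\sigma\varepsilon_i)-\beta_{0,i}\big)^2 ,
\]
and against it the noise level need not be changed.

\begin{cor}\label{cor:means}
If $X=I_n$, then for every $\beta_0\in\ell_0[k,M]$,
\[
\E_{\beta_0}\|\hat\beta-\beta_0\|^2\le\Big(1+\frac CL\Big)R_{\rm sep}(\beta_0;1)+C\Big(\frac kL+ML^8\Big).
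\]
\end{cor}

Up to the remainder, $\hat\beta$ is therefore as good at every $\beta_0$ as the horseshoe estimator with the best global scale for that $\beta_0$. It can also be better by an unbounded factor. Let $k\ge L^9$ means be equal to $A=4\sqrt L$ and the others zero. Estimating each mean by $A\,1\{Y_i>A/2\}$ shows that $R_{\rm sep}(\beta_0;1)\to0$, so $\hat\beta$ has risk $o(k)$. Any estimator with $|T_i|\le|Y_i|$ for all $i$ has risk at least $k\,\E(A-|A+\varepsilon_1|)_+^2=(\frac12-o(1))k$. This includes the horseshoe with any choice of, or prior on, its global scale.

\begin{thm}\label{thm:spread}
Under the assumptions of Theorem~\ref{thm:main},
\[
R(\beta_0)+V(\beta_0)\lesssim kL+ML^{10},\qquad
|V(\beta_0)-R(\beta_0)|\lesssim\sqrt{nK}+K .
\]
\end{thm}

The sum $R+V$ is the expected squared prediction error of a draw from the posterior. For $ML^9\lesssim k$ the first bound gives contraction at the squared rate $k\log p$. The second shows that $V/R\to1$ when the risk is of order $n$ and $K=o(n)$. In that regime the expected posterior variance equals the risk, constant included.

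We now state the general inequality. Let $P$ and $Q$ be probability measures on $\R^n$, where $P$ has a finite second moment. Let $m_P$ and $m_Q$ be their convolutions with $\phi$. The data are $Y=\theta^*+\varepsilon$ with $\theta^*\sim P$, but the posterior is computed from the prior $Q$. Write $\hat\theta_Q(Y)$ for its mean and $v_Q(Y)$ for the trace of its covariance matrix. Let $R_P(\sigma^2)$ be the Bayes risk under $P$ at noise variance $\sigma^2$.

\begin{thm}\label{thm:general}
Put $R=\E\|\hat\theta_Q(Y)-\theta^*\|^2$, $V=\E v_Q(Y)$ and $D=\KL(m_P\,\|\,m_Q)$. For all $\eta>0$ and $0<t\le1$,
\begin{equation}\label{eq:general}
R\le R_P(1+\eta)+tV+\frac2t\Big(1+\frac1\eta\Big)D .
\end{equation}
Moreover, $|R-V|\le2\sqrt{nD}+2D$.
\end{thm}

The closest earlier result is the identity of \citet{Verdu2010}, which expresses $D$ as an integral of the excess risk over noise levels. It controls the excess risk on average, but not at the noise level of the data. Oracle inequalities with leading constant one are also known for exponential weights \citep{Leung2006,Dalalyan2008}. These also use Stein's lemma, but they need a tempered likelihood. Inequality \eqref{eq:general} is for the untempered posterior at the given noise level. Its proof splits $Y$ into two independent observations, a device familiar from aggregation \citep{Nemirovski2000}. Here the split occurs only in the analysis.

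\section{Estimation under Gaussian designs}\label{sec:gauss}

When $p>n$, good prediction at the design points need not imply good estimation of $\beta_0$. Moreover, when $k$ is proportional to $n$ the two losses differ at first order even for Gaussian designs. A separate argument is needed.

Let the rows of $X$ be independent $\mathcal N(0,\Sigma/n)$ vectors, where the eigenvalues of $\Sigma$ are at most one. Put
\[
R_\Sigma(\beta_0)=\E\|\hat\beta-\beta^*\|_\Sigma^2 .
\]
Let $R_\Sigma^*(\beta_0;n',\sigma^2)$ be the oracle risk for this loss when only the first $n'$ observations are available and the noise variance is $\sigma^2$. For $\Sigma=I_p$ the quantity $R_\Sigma(\beta_0)$ is the frequentist mean square error at $\beta_0$.

\begin{thm}\label{thm:gauss}
Let $p\to\infty$ with $\log n=O(L)$, $ML^9=O(k)$ and $k=O(n)$. Then, uniformly over $\beta_0\in\ell_0[k,M]$ with $\|\beta_0\|^2=O(n)$,
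\[
R_\Sigma(\beta_0)\le R_\Sigma^*\big(\beta_0;\,n-\lceil n/L\rceil,\,1+L^{-2}\big)+O\big(kL^{-1/4}\big).
\]
\end{thm}

For example, let $\Sigma=I_p$, let $p/n$ tend to a positive limit, and let the coefficients be independent draws from a distribution with bounded support. The limiting Bayes risk per coordinate is then given by the replica formula, as proved under regularity conditions by \citet{Reeves2019} and \citet{Barbier2020}. By Theorem~\ref{thm:gauss}, $\hat\beta$ attains this limit without knowing the distribution, wherever the limit is continuous in the noise level and in $p/n$.

\section{Concluding remarks}\label{sec:remarks}

A fixed hierarchical prior can do essentially everything that knowledge of the coefficient values would allow, whatever the design. The reason is that the values can be described, to the accuracy needed, with about $K=o(k)$ nats. The positions are far more expensive to describe, but the oracle must pay for them too.

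The results have several limits. First, the oracle is given slightly less information than the estimator. This matters near a jump of the oracle risk, such as the all-or-nothing transition of \citet{ReevesXu2019}, and there we do not claim to match the oracle at exactly the same noise level. Second, the coefficients are bounded by $M$. Some such bound is necessary for \eqref{eq:main}, but it means that Corollary~\ref{cor:minimax} does not cover the whole unbounded class of nearly black vectors. Third, the remainders are not optimized. For bounded normal means much smaller ones are known \citep{Jiang2009,Ignatiadis2026}, and the best remainder for general designs remains open. Finally, the noise variance is known, and we make no claim that the posterior can be computed in polynomial time.

Theorem~\ref{thm:general} does not involve sparsity or permutations. It can be applied to other symmetries, such as rotations of a matrix parameter, whenever $D$ and $V$ can be bounded.

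\appendix
\section{Proofs}

We first prove Theorem~\ref{thm:general}. Lemma~\ref{lem:coupling} then compares $\Pi$ with the oracle's prior, and Lemma~\ref{lem:proj} bounds projections of the noise. Together they give the remaining results of Section~\ref{sec:main}. Lemma~\ref{lem:transfer} prepares the proof of Theorem~\ref{thm:gauss}, which ends the appendix.

We use the entropy inequality
\begin{equation}\label{eq:dv}
\E_{\PP}f\le\KL(\PP\,\|\,\QQ)+\log\E_{\QQ}e^f
\end{equation}
and the following bounds from \citet{Laurent2000}. The logarithm of $\E e^{\lambda(\chi^2_d-d)}$ is at most $d\lambda^2/(1-2\lambda)$ for $0\le\lambda<1/2$, and at most $d\lambda^2$ for $\lambda\le0$. Each of the events $\chi_d^2\ge d+2\sqrt{dx}+2x$ and $\chi_d^2\le d-2\sqrt{dx}$ has probability at most $e^{-x}$.

\medskip\noindent\textbf{Proof of Theorem \ref{thm:general}}
\begin{proof}
Write $\hat\theta=\hat\theta_Q(Y)$. By Jensen's inequality,
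\[
\exp\big(\tfrac12\E_Q[\|y-\theta\|^2\mid Y=y]\big)\le\phi(0)/m_Q(y).
\]
Also $m_Q(y)\ge c_Qe^{-\|y\|^2}$ for some $c_Q>0$. So the posterior second moment grows at most quadratically in $y$, and all expectations below are finite. The Jacobian of $\hat\theta_Q$ is the posterior covariance matrix. Stein's lemma therefore gives
\begin{equation}\label{eq:stein}
\E\langle\varepsilon,\hat\theta\rangle=V .
\end{equation}

Given $(\theta^*,Y)$, draw $\theta$ from the $Q$-posterior. Let $Z\sim\mathcal N(0,I_n)$ be independent of everything else, and let $\PP$ be the law of $(\theta,Y,Z)$. Let $\QQ$ be the law of this triple when instead $\theta\sim Q$, $Y\mid\theta\sim\mathcal N(\theta,I_n)$, and $Z$ is independent. The conditional law of $(\theta,Z)$ given $Y$ is the same in both cases, so $\KL(\PP\,\|\,\QQ)=D$.

Define
\[
Y'=Y+\sqrt\eta\,Z,\qquad Y''=Y-Z/\sqrt\eta,\qquad \gamma=1+1/\eta .
\]
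Let $g=g(Y')$ be the posterior mean under $P$ for noise variance $1+\eta$. Then $\E\|g-\theta^*\|^2=R_P(1+\eta)$. Under $\QQ$, the vector $Y''-\theta$ is $\mathcal N(0,\gamma I_n)$ and independent of $(\theta,Y')$. Hence, for every $\lambda>0$,
\[
\E_\QQ\exp\Big(\lambda\langle\theta-Y'',\theta-g\rangle-\tfrac12\lambda^2\gamma\|\theta-g\|^2\Big)=1 .
\]
By \eqref{eq:dv}, under the true law,
\begin{equation}\label{eq:key}
\E\langle\theta-Y'',\theta-g\rangle\le\frac D\lambda+\frac{\lambda\gamma}2\,\E\|\theta-g\|^2 .
\end{equation}

We compute both sides. Put $G=\E\|\hat\theta-g\|^2$, so that $\E\|\theta-g\|^2=V+G$. The vector $\xi=Y''-\theta^*=\varepsilon-Z/\sqrt\eta$ is centred and independent of $Y'$, so $\E\langle\xi,g\rangle=0$. Since $Z$ is independent of $\theta$, \eqref{eq:stein} gives $\E\langle\xi,\theta\rangle=V$. Averaging over $\theta$ first gives
\[
\E\langle\theta-\theta^*,\theta-g\rangle=V+\E\langle\hat\theta-\theta^*,\hat\theta-g\rangle .
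\]
The two terms $V$ cancel on the left of \eqref{eq:key}, which is therefore equal to
\[
\E\langle\hat\theta-\theta^*,\hat\theta-g\rangle=\tfrac12\big(R+G-R_P(1+\eta)\big).
\]
With $\lambda=t/\gamma$ we obtain
\[
R+G\le R_P(1+\eta)+2\gamma D/t+t(V+G).
\]
As $t\le1$, this implies \eqref{eq:general}.

For the last assertion, \eqref{eq:stein} gives $\E\|Y-\theta\|^2=n+(R+V)-2V=n+R-V$. Under $\QQ$ the variable $\|Y-\theta\|^2$ is $\chi_n^2$. Apply \eqref{eq:dv} to $\lambda(\|Y-\theta\|^2-n)$ and optimize over positive and over negative $\lambda$.
\end{proof}

The next lemma is a resolvability bound in the spirit of \citet{Barron1987}. Random rounding makes it independent of the correlations in the design.

\begin{lem}\label{lem:coupling}
Let $\beta_0\in\ell_0[k,M]$ and $J=\lceil(kM^2)^{1/3}\rceil$. Then $J\le2K/L$. There is a random vector $\tilde\beta$, with $(\beta^*,\tilde\beta)$ independent of $(X,\varepsilon)$, such that its law $\tilde P$ and the difference $\Delta=\tilde\beta-\beta^*$ satisfy
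\[
\tilde P\le e^{C_0K}\,\Pi,\qquad \|\Delta\|^2\le4J,\qquad \E\|X\Delta\|^2\le3J .
\]
\end{lem}

\begin{proof}
We have $(kM^2)^{1/3}=(k/L^6)^{1/3}(ML^3)^{2/3}\le k/L^6+ML^3=K/L$, which gives the bound on $J$. Also $J\le p$. Put $\delta=M/J$, so that $\delta\ge1/p$ and $k\delta^2\le J$.

Round each coordinate of $\beta_0$, independently, to one of the two neighbouring points of $\delta\mathbb Z$, with probabilities that preserve its expectation. Zeros are unchanged. The resulting vector $b$ lies in $\ell_0[k,M]$. Let $x_1,\dots,x_N$ be its distinct nonzero values, with multiplicities $n_1,\dots,n_N$ and $s=\sum_in_i\le k$. Then $N\le2J$.

Let $I_i$ be the open interval of length $\delta/k$ that has $x_i$ as an endpoint and lies on the side of the origin. These intervals are disjoint and do not contain zero. For each $i$, replace all copies of $x_i$ by one uniform draw from $I_i$. Finally apply the permutation that takes $\beta_0$ to $\beta^*$, and call the result $\tilde\beta$.

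At most $k$ coordinates change, each by at most $2\delta$, so $\|\Delta\|^2\le4J$. Write $\Delta=\Delta'+\Delta''$ for the rounding and the subsequent perturbation. Given the permutation, the coordinates of $\Delta'$ are independent and centred, with variances at most $\delta^2/4$. By \eqref{eq:norm}, $\E\|X\Delta'\|^2\le k\delta^2/4$. The vector $\Delta''$ has at most $k$ nonzero coordinates, each at most $\delta/k$ in size, so $\E\|X\Delta''\|^2\le\delta^2$. Hence $\E\|X\Delta\|^2\le2(k\delta^2/4+\delta^2)\le3J$.

Now condition on $b$. The support of $\tilde\beta$ is uniform among sets of size $s$. Each division of the support into labelled blocks of sizes $n_1,\dots,n_N$ has probability $\prod_in_i!/s!$, and the value $z_i$ on block $i$ is uniform on $I_i$. Under $\Pi$, given the support, the partition into these blocks has probability $\prod_i(n_i-1)!/s!$, and the block values are independent with density $h$ \citep{Antoniak1974}. The values determine the labels, because the $I_i$ are disjoint. By \eqref{eq:h}, the conditional law of $\tilde\beta$ has, with respect to $\Pi$, density
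\[
\frac1{\pi(s)}\prod_{i=1}^N\frac{n_i}{(\delta/k)h(z_i)}\le(p+1)e^{k/L^5}(Cp^5)^{2J}\le e^{C_0K}
\]
on its support. Averaging over $b$ completes the proof.
\end{proof}

\begin{lem}\label{lem:proj}
For $T\subset\{1,\dots,p\}$ let $\mathcal P_T$ be the orthogonal projection onto the span of $\{X_j:j\in T\}$. For every random set $T$, which may depend on $\varepsilon$,
\[
\E\|\mathcal P_T\varepsilon\|^2\le4+4L\,\E|T| .
\]
Consequently $R^*(\beta_0;\sigma^2)\lesssim kL$ for $\beta_0\in\ell_0[k,M]$ and $\sigma^2\le2$.
\end{lem}

\begin{proof}
For fixed $T$ we have $\E\exp(\|\mathcal P_T\varepsilon\|^2/4)\le2^{|T|/2}$. Therefore
\[
\E\exp\max_T\Big\{\tfrac14\|\mathcal P_T\varepsilon\|^2-|T|\log(\sqrt2\,p)\Big\}\le\sum_Tp^{-|T|}\le e,
\]
and Jensen's inequality gives the first claim. The least squares estimator over $k$-sparse vectors has prediction error at most $2\sigma\|\mathcal P_T\varepsilon\|$, where $T$ is the union of its support and that of $\beta^*$. This gives the second claim.
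\end{proof}

\medskip\noindent\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:spread}}
\begin{proof}
Abbreviate $R=R(\beta_0)$, $V=V(\beta_0)$ and $R^*=R^*(\beta_0;1+L^{-2})$. Given $X$, let $m^*$, $\tilde m$ and $m_\Pi$ be the marginal densities of $Y$ when the coefficient vector is distributed as $\beta^*$, as $\tilde\beta$, and according to $\Pi$.

\textit{The divergence.} Let $D(X)=\KL(m^*\,\|\,m_\Pi)$. By Lemma~\ref{lem:coupling}, $\tilde m\le e^{C_0K}m_\Pi$. By joint convexity of the divergence, $\KL(m^*\,\|\,\tilde m)\le\frac12\E[\|X\Delta\|^2\mid X]$. Hence
\begin{equation}\label{eq:D}
\E D(X)\le C_0K+\tfrac32J\lesssim K .
\end{equation}

\textit{The posterior dimension.} Let $\beta$ be a draw from the posterior, with support $S$. Given $X$, the true law of $(\beta,Y)$ has divergence $D(X)$ from its law in the Bayesian model. By \eqref{eq:dv},
\[
\frac{\E|S|}{2L^5}\le\E D(X)+\log\sum_{s=0}^p\pi(s)e^{s/(2L^5)}\le\E D(X)+\log(p+1)\lesssim K .
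\]
Let $T$ be the union of $S$ and the support of $\beta^*$. Since $k\le L^5K$, we have $\E|T|\lesssim L^5K$. Lemma~\ref{lem:proj} gives $W:=\E\|\mathcal P_T\varepsilon\|^2\lesssim L^6K$.

\textit{The posterior variance.} By \eqref{eq:stein} and the Cauchy--Schwarz inequality,
\[
V=\E\langle\mathcal P_T\varepsilon,X(\beta-\beta^*)\rangle\le\sqrt{W(R+V)}\le W+\tfrac14(R+V).
\]
It follows that
\begin{equation}\label{eq:V}
V\le 2W+R/2 .
\end{equation}

\textit{Conclusion.} Apply Theorem~\ref{thm:general}, conditionally on $X$, with $P$ the law of $X\beta^*$, $Q$ the law of $X\beta$ under $\Pi$, and $\eta=t=L^{-2}$. Taking expectations and using \eqref{eq:D} and \eqref{eq:V},
\[
R\le R^*+L^{-2}V+4L^4\,\E D(X)\le R^*+\tfrac12L^{-2}R+CL^4K .
\]
Thus $R\le(1+L^{-2})(R^*+CL^4K)$. By Lemma~\ref{lem:proj}, $L^{-2}R^*\lesssim k/L\le L^4K$. Since $L^4K=k/L+ML^8$, this proves \eqref{eq:main}.

In particular $R\lesssim L^6K$, and \eqref{eq:V} gives $R+V\lesssim L^6K=kL+ML^{10}$. The bound on $|V-R|$ follows from the last assertion of Theorem~\ref{thm:general}, \eqref{eq:D} and Jensen's inequality.
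\end{proof}

\medskip\noindent\textbf{Proof of Corollaries \ref{cor:minimax} and \ref{cor:means}}
\begin{proof}
Put $\eta=L^{-2}$. By scaling,
\[
R^*(\beta_0;1+\eta)=(1+\eta)R^*(\beta_0/\sqrt{1+\eta};1).
\]
For $\beta_0\in\Theta$ the last factor is the Bayes risk of a prior supported on $\Theta$, so it is at most $\mathcal M(\Theta)$. Corollary~\ref{cor:minimax} now follows from \eqref{eq:main}.

For $X=I_n$ we have $R^*(\beta_0;u)\le f(u):=R_{\rm sep}(\beta_0;u)$. Here $f(u)/n$ is the Bayes risk in the scalar problem $y=\vartheta+\sqrt u\,z$, where $z$ is standard normal and $\vartheta$ follows the empirical distribution of the coordinates of $\beta_0$. If $v$ is the posterior variance in this problem, then $f(u)=n\E v$ and $f'(u)=n\E v^2/u^2$ \citep{Guo2011}. Every atom of the prior has mass at least $1/n$, so the Jensen bound at the start of the proof of Theorem~\ref{thm:general} gives $v\le u(2\log n+z^2)$. Splitting according to whether $z^2\le6\log n$, we find $f'(u)\le16Lf(u)+C$ for $1\le u\le2$. Hence
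\[
f(1+\eta)\le e^{16/L}\big(f(1)+C\big).
\]
Inserting this in \eqref{eq:main} proves Corollary~\ref{cor:means}.
\end{proof}

From here on the assumptions of Theorem~\ref{thm:gauss} are in force, $p$ is large, and constants may depend on those implicit in the assumptions. Put $K'=2C_0K$. Then $L^4\lesssim K'\lesssim k/L^5=o(n)$. In particular, $e^{-K'/2}$ is smaller than every negative power of $np$. Let $\PP$ be the true law, extended by a posterior draw $\beta$. Let $\QQ$ be the law of $(X,Y,\beta)$ in the Bayesian model.

\begin{lem}\label{lem:transfer}
If an event $E$ determined by $(X,Y,\beta)$ has $\QQ(E)\le2e^{-2K'}$, then $\PP(E)\le8e^{-K'}$.
\end{lem}

\begin{proof}
Let $\Lambda=\phi(Y-X\tilde\beta)/\phi(Y-X\beta^*)$, so that
\[
-\log\Lambda=\tfrac12\|X\Delta\|^2-\langle\varepsilon,X\Delta\rangle .
\]
Given $\Delta$, the variable $\|X\Delta\|^2$ is distributed as $\|\Delta\|_\Sigma^2\chi_n^2/n$. It is at most $16J$ outside an event of probability $e^{-n/2}$. Since $J\le2K/L$, for large $p$,
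\[
\PP(\Lambda<e^{-K'/2})\le e^{-n/2}+e^{-K'^2/(512J)}\le2e^{-K'} .
\]
By Markov's inequality, $\PP(\Lambda\ge e^{-K'/2}\mid X,Y)\ge\frac12$ outside a set of $(X,Y)$ of probability at most $4e^{-K'}$. Now $\tilde m(Y)/m^*(Y)=\E[\Lambda\mid X,Y]$. So outside that set
\[
m^*(Y)\le2e^{K'/2}\tilde m(Y)\le2e^{K'}m_\Pi(Y).
\]
The ratio $m^*(Y)/m_\Pi(Y)$ is the density of the $\PP$-law of $(X,Y,\beta)$ with respect to $\QQ$. Thus $\PP(E)\le2e^{K'}\QQ(E)+4e^{-K'}$.
\end{proof}

\medskip\noindent\textbf{Proof of Theorem \ref{thm:gauss}}
\begin{proof}
The oracle risk increases when observations are removed or noise is added. It therefore suffices to compare with an oracle subject to only one of these two changes.

All coefficient vectors below lie in $[-p,p]^p$. Every quantity that we integrate is thus bounded by a polynomial in $n$, $p$ and Gaussian variables, and has second moment at most a power of $np$. By the Cauchy--Schwarz inequality, events of probability $O(e^{-K'})$ contribute less than any negative power of $np$. We call such events negligible.

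\medskip\textit{The case $k\ge n/L^{7/2}$.}
Put $m=\lceil n/L\rceil$ and $\omega=\sqrt{K'/m}$, which tends to zero. Let $(X^{(1)},Y^{(1)})$ be the first $n-m$ observations, and $(X^{(2)},Y^{(2)})$ the last $m$, with noise $\varepsilon^{(2)}$. Let $g$ be the oracle's posterior mean given the first block. It is an average of permutations of $\beta_0$, so $\|g\|\le\|\beta_0\|$.

Write $X^{(2)}=Z\Sigma^{1/2}/\sqrt n$, where $Z$ has independent standard normal entries. Then $\Gamma=(\varepsilon^{(2)},Z)$ is a standard Gaussian $m\times(p+1)$ matrix, independent of $\mathcal F=\sigma(\beta^*,X^{(1)},Y^{(1)})$. Define
\[
U=\big(1,\ \Sigma^{1/2}(\beta^*-\beta)/\sqrt n\big),\qquad
r=Y^{(2)}-X^{(2)}\beta=\Gamma U,\qquad w=Y^{(2)}-X^{(2)}g,
\]
and $\kappa=1+\|\beta^*-g\|_\Sigma^2/n$. The variable $\kappa$ is $\mathcal F$-measurable and bounded. We use square brackets $[\,\cdot\,]$ for the average over $\beta$ under the posterior given all data. Note that
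\begin{equation}\label{eq:two}
\E\|[U]\|^2=1+R_\Sigma(\beta_0)/n,\qquad \E\kappa=1+R_\Sigma^*(\beta_0;n-m,1)/n .
\end{equation}

We claim that outside a negligible event
\begin{equation}\label{eq:good}
\|U\|\lesssim1,\qquad \big|\|r\|^2-m\big|\lesssim m\omega,\qquad
\|w\|^2\le\kappa m(1+C\omega),\qquad |\langle r,w\rangle-m|\lesssim m\omega .
\end{equation}
\begin{itemize}
\item Under $\QQ$, $\|Y\|^2/(1+\|\beta\|_\Sigma^2/n)$ is $\chi^2_n$. By Lemma~\ref{lem:transfer} it is at least $n/2$ outside a negligible event. Under $\PP$ we have $\|Y\|^2\lesssim n$ outside a negligible event. This gives the first bound.
\item Under $\QQ$, $r$ is standard normal. The second bound follows from Lemma~\ref{lem:transfer}.
\item Under $\PP$, $\|w\|^2/\kappa$ is $\chi^2_m$, which gives the third bound.
\item Under $\QQ$, $r$ is independent of $w-r=X^{(2)}(\beta-g)$. By Lemma~\ref{lem:transfer}, $|\langle r,w-r\rangle|\le2\sqrt{K'}\,\|w-r\|$ outside a negligible event. With the second and third bounds this gives the fourth.
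\end{itemize}

Given $\mathcal F$, the posterior is proportional to $\exp(-\|\Gamma U\|^2/2)$ times a measure that does not depend on $\Gamma$. For the matrix $B=[rU^T]$ this gives
\[
\frac{\partial B_{ij}}{\partial\Gamma_{ij}}=[U_j^2]-[r_i^2U_j^2]+B_{ij}^2,\qquad
\sum_{i,j}\Gamma_{ij}B_{ij}=[\|r\|^2].
\]
Gaussian integration by parts in $\Gamma$, followed by \eqref{eq:good}, yields
\begin{equation}\label{eq:B}
\E\,\kappa\|B\|_F^2=m\,\E\kappa+\E\,\kappa\big[(1+\|U\|^2)(\|r\|^2-m)\big]\le m(\E\kappa+C\omega).
\end{equation}
On the other hand, $B^Tw=[\langle r,w\rangle U]=m[U]+[(\langle r,w\rangle-m)U]$, so
\[
m\|[U]\|\le\|B\|_F\|w\|+\big[|\langle r,w\rangle-m|\,\|U\|\big].
\]
Take $L_2$ norms. By \eqref{eq:good} and \eqref{eq:B}, the first term on the right has squared norm at most $m^2(\E\kappa+C\omega)$. The second has norm $O(m\omega)$. Hence $\E\|[U]\|^2\le\E\kappa+C\omega$. By \eqref{eq:two},
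\[
R_\Sigma(\beta_0)-R_\Sigma^*(\beta_0;n-m,1)\lesssim n\omega\lesssim\sqrt{nk}/L^2\le kL^{-1/4}.
\]

\medskip\textit{The case $k<n/L^{7/2}$.}
We have $\Pi(|S|\ge s)\le e^{-s/L^5}$ for integers $s$. By Lemma~\ref{lem:transfer}, $|S|\le2L^5K'+1\lesssim k$ outside a negligible event.

The singular values of a standard Gaussian $n\times d$ matrix, $d\le n$, lie within $\sqrt d+x$ of $\sqrt n$, except with probability $2e^{-x^2/2}$ \citep{Davidson2001}. Take $d$ to be a large multiple of $k$ and $x^2=4dL$, and apply a union bound over supports of size at most $d$. Outside a negligible event we obtain
\begin{equation}\label{eq:rip}
\big|\langle Xu,Xu'\rangle-u^T\Sigma u'\big|\lesssim\sqrt{kL/n}\ \|Xu\|\,\|Xu'\|
\end{equation}
for all $u,u'$ with at most $d/2$ nonzero coordinates each.

Let $u=\beta-\beta^*$ and $u'=\beta'-\beta^*$ for two conditionally independent posterior draws. Then $\E\langle Xu,Xu'\rangle=R(\beta_0)$ and $\E u^T\Sigma u'=R_\Sigma(\beta_0)$. By Theorem~\ref{thm:spread}, $\E\|Xu\|^2\lesssim kL$. So \eqref{eq:rip} gives
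\[
|R_\Sigma(\beta_0)-R(\beta_0)|\lesssim kL\sqrt{kL/n}\le kL^{-1/4}.
\]
Apply the same argument to the oracle's posterior at noise variance $1+L^{-2}$. Its draws are $k$-sparse, and satisfy $\E\|Xu\|^2=2R^*(\beta_0;1+L^{-2})\lesssim kL$ by Lemma~\ref{lem:proj}. This gives
\[
|R_\Sigma^*(\beta_0;n,1+L^{-2})-R^*(\beta_0;1+L^{-2})|\lesssim kL^{-1/4}.
\]
The last two displays and Theorem~\ref{thm:main} complete the proof.
\end{proof}

\end{document}
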